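\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Complete conversion of vertical into torsional oscillations\\ at every energy in a model for suspension bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fish-bone model for suspension bridges as a system of partial differential equations, with no projection on finitely many modes. For almost every value of the torsional stiffness, we prove that every positive energy level contains solutions which start with an arbitrarily small fraction of their energy in torsion and later have an arbitrarily small fraction left in vertical motion. The transition follows a logistic law. Thus the isolated structure does switch from vertical to torsional oscillations, and no energy threshold prevents the switch. The proof uses a small periodic vertical oscillation to tune a resonance among four high modes, which are selected by approximating the stiffness with the help of Gaussian primes.
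\end{abstract}

\section{Introduction}

On the day of its failure, the Tacoma Narrows Bridge passed abruptly from vertical to torsional oscillations \cite{ammann}. Berchio-Gazzola \cite{BG} attributed this event to a resonance inside the structure, which becomes active once the energy exceeds a critical value. Their evidence comes from finite dimensional approximations, and it leaves open the following question about the model itself:
$$
\begin{array}{c}\mbox{\bf can vertical oscillations turn into torsional ones,}\\
\mbox{\bf and how much energy does this require?}\end{array}\eqno{\bf (Q)}
$$
The model, called a {\em fish-bone} in \cite{BG}, describes the deck as a hinged beam of length $L_0$ carrying rigid cross sections of width $2\ell$. The deflection $y$ of the beam and the rotation $\theta$ of the sections satisfy
\begin{equation}\label{system0}
\left\{\begin{array}{l}
My_{tt}+EI\,y_{xxxx}+f(y+\ell\sin\theta)+f(y-\ell\sin\theta)=0\\[1mm]
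\frac{M\ell^2}{3}\theta_{tt}-GK\,\theta_{xx}+\ell\cos\theta\,\big(f(y+\ell\sin\theta)-f(y-\ell\sin\theta)\big)=0 .
\end{array}\right.
\end{equation}
Here $M$ is the linear density, $EI$ and $GK$ are the flexural and torsional stiffnesses, and $f$ is the force of the hangers. As in \cite{BG}, we take for $f$ the sum of a linear and a cubic term.

The sudden growth of torsion was observed numerically in related models by McKenna \cite{mck} and Arioli-Gazzola \cite{AG}. For the projections of \eqref{system0} on one and two modes, linear stability of the vertical modes at small energy is proved in \cite{BG}, and instability at larger energy is found numerically. Marchionna-Panizzi \cite{MP1,MP2} proved instability at large energy for slackening hangers, after projecting on one vertical and one torsional mode. Instability has been proved for strings and beams with {\em nonlocal} nonlinearities \cite{CW,BBFG}, where finitely many modes span an invariant subspace. A local nonlinearity does not leave these subspaces invariant; see \cite{GG} for a study of this case on finite time intervals. We know of no earlier proof that the switch occurs in \eqref{system0}, at any energy.

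Exchanges of energy among a few modes are known for some resonant Hamiltonian equations. We mention the beating solutions of Gr\'ebert-Villegas-Blas \cite{GV} and Gr\'ebert-Paturel-Thomann \cite{GPT}, and the work of Giuliani-Guardia-Martin-Pasquali \cite{GGMP} on massless wave and beam equations on the two-dimensional torus. The heteroclinic orbit that we use is of the same kind as the slider of Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}. These works rest on exact resonances among the linear frequencies, and for typical parameters \eqref{system0} has none. Giuliani-Guardia \cite{GiGu} replaced exact resonances by approximate ones, produced by Diophantine approximation. At fixed energy this is not enough for \eqref{system0}: with frequencies of size $q$, the mismatch available for a typical stiffness is about $q^{-1}$, whereas the nonlinear coupling has size $q^{-3}$.

We close this gap by putting a little energy in a low vertical mode. It shifts the high frequencies by an amount of order $q^{-1}$, so that its amplitude can be adjusted to cancel the mismatch. The low mode must then be controlled for times of order $q^3$, while its amplitude stays fixed as $q\to\infty$. For this we adapt the KAM scheme of Kuksin and P\"oschel \cite{kuksin,poschel} and follow it by a Birkhoff normal form. A normal form around a nontrivial solution was used to prove instability in \cite{GHHMP}; for normal forms in the energy space see \cite{BeGr}.

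Theorem \ref{main} answers {\bf (Q)} for almost every torsional stiffness. The switch does occur, it may involve as large a fraction of the energy as we wish, and any positive amount of energy is enough. This confirms that internal resonances alone can produce the switch. It also shows that the energy threshold found in the projected systems does not exist in the full one. The results are stated in Section \ref{results}, the mechanism is described in Section \ref{mechanism}, and the proofs are in Sections \ref{pfKAM}--\ref{pfmain}.

\section{Scaling of the model and main results}\label{results}

Put $z=\ell\theta$. After rescaling $x$, $t$ and the displacements (and hence $\ell$), system \eqref{system0} takes the form
\begin{equation}\label{system}
\left\{\begin{array}{l}
y_{tt}+y_{xxxx}+f(y+S(z))+f(y-S(z))=0\\[1mm]
z_{tt}-c^2z_{xx}+3S'(z)\big(f(y+S(z))-f(y-S(z))\big)=0
\end{array}\right.\qquad(0<x<\pi),
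\end{equation}
with $y=y_{xx}=z=0$ for $x\in\{0,\pi\}$, where
$$f(s)=ms+s^3,\qquad S(z)=\ell\sin(z/\ell).$$
The parameter $m>0$ measures the stiffness of the hangers, and $c^2$ is proportional to $GK/EI$. We also allow $\ell=\infty$, meaning $S(z)=z$; this is the small angle approximation. The normalization chosen in \cite{BG} is $m=c=1$.

The nonlinearity is locally Lipschitz on the energy space, where $(y,y_t,z,z_t)\in(H^2\cap H^1_0)\times L^2\times H^1_0\times L^2$. Solutions are unique and global, see \cite[Theorem 1]{BG}, and they conserve
$$E=E_{\rm ver}(t)+E_{\rm tor}(t)+\int_0^\pi\Big(my^2+mS(z)^2+\frac{y^4}{2}+3y^2S(z)^2+\frac{S(z)^4}{2}\Big)dx,$$
where
$$E_{\rm ver}=\frac12\int_0^\pi(y_t^2+y_{xx}^2)\,dx,\qquad E_{\rm tor}=\frac16\int_0^\pi(z_t^2+c^2z_x^2)\,dx.$$
In both theorems below, $\mathcal M\subset(0,\infty)$ is a set of full measure {\em which contains $m=1$}; it is defined in Lemma \ref{dioph}.

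\begin{theorem}\label{main}
Let $0<\ell\le\infty$ and $m\in\mathcal M$. For almost every $c>0$ the following holds. For all $E>0$, $\eps>0$ and $T>0$ there exist $\Lambda>0$ and a solution of \eqref{system} with energy $E$ such that
\begin{equation}\label{logistic}
\left|\frac{E_{\rm tor}(t)}{E}-\frac1{1+e^{-\Lambda t}}\right|+\left|\frac{E_{\rm ver}(t)}{E}-\frac1{1+e^{\Lambda t}}\right|<\eps\qquad\mbox{for }|t|\le\frac T\Lambda .
\end{equation}
In particular, for all $E,\eps>0$ there exist a solution with energy $E$ and a time $t_1>0$ such that
$$E_{\rm tor}(0)<\eps E,\qquad E_{\rm tor}(t_1)>(1-\eps)E.$$
\end{theorem}

The transition in \eqref{logistic} takes a time of order $1/\Lambda$, and it is preceded by an almost vertical motion lasting about $T/\Lambda$. Since $T$ is arbitrary, the switch is sudden. Theorem \ref{main} also shows that the set of purely vertical motions is unstable in the sense of Lyapunov, in the energy norm, on every energy level.

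The stability criterion of \cite{BG} consists in linearizing around a single vertical mode. The next result shows that this criterion can miss the instability, even if all the torsional modes are kept.

\begin{theorem}\label{linear}
Let $0<\ell\le\infty$ and $m\in\mathcal M$. For almost every $c>0$ there is a set of amplitudes $a>0$, having density one at $0$, for which \eqref{system} has a periodic solution $(Y,0)$ with $Y=a\cos(\omega t)\sin(2x)+O(a^3)$, and all the finite energy solutions of
\begin{equation}\label{hill}
z_{tt}-c^2z_{xx}+(6m+18Y^2)z=0,\qquad z(0,t)=z(\pi,t)=0,
\end{equation}
are bounded in $H^1_0\times L^2$.
\end{theorem}

\begin{remark}{\em
Theorem \ref{main} concerns the distribution of the energy for suitably chosen data. The modes which exchange energy have short wavelength, hence small amplitude, and $\Lambda$ is small. We make no claim about wide rotations of the deck or about damped models. Moreover, the proof does not decide any prescribed value of $c$, and it does not apply to rational values such as $c=1$.}
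\end{remark}

\section{The mechanism of the conversion}\label{mechanism}

\subsection{Hamiltonian form of the equations}

Put $z=\sqrt3\,u$. A {\em mode} $\alpha$ is either vertical or torsional, and it has a wave number $|\alpha|\in\{1,2,\dots\}$. Its linear frequency and its weight are
$$\Omega^0_\alpha=\sqrt{|\alpha|^4+2m},\quad\jp\alpha=|\alpha|^2\quad\mbox{(vertical)},\qquad
\Omega^0_\alpha=\sqrt{c^2|\alpha|^2+6m},\quad\jp\alpha=|\alpha|\quad\mbox{(torsional)}.$$
We write the coefficient of $\sqrt{2/\pi}\sin(|\alpha|x)$ in $y$ or $u$ as $(\zeta_\alpha+\bar\zeta_\alpha)/\sqrt{2\Omega_\alpha^0}$, and its time derivative as $i\sqrt{\Omega^0_\alpha/2}\,(\zeta_\alpha-\bar\zeta_\alpha)$. Then \eqref{system} reads $\dot\zeta_\alpha=i\,\partial E/\partial\bar\zeta_\alpha$, with
$$E=\sum_\alpha\Omega^0_\alpha|\zeta_\alpha|^2+\int_0^\pi G(y,u)\,dx .$$
The function $G$ is entire and even in each variable, and its Taylor series begins with
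$$G_4=\frac12y^4+9y^2u^2+\frac{9\kappa}2u^4,\qquad\kappa=1-\frac{2m}{3\ell^2}\le1 .$$
We use the norms
$$\|\zeta\|^2=\sum|\zeta_\alpha|^2,\qquad\|\zeta\|_E^2=\sum\jp\alpha|\zeta_\alpha|^2,\qquad|\zeta|_*=2\sum\jp\alpha^{-1/2}|\zeta_\alpha|.$$
Since $\sum\jp\alpha^{-3/2}<\infty$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{interp}
|\zeta|_*\le C\|\zeta\|^{1/2}\|\zeta\|_E^{1/2}.
\end{equation}

\subsection{Tuning the frequencies by a small vertical oscillation}

Let $\xi>0$ be small. We write the variable of the second vertical mode as $\sqrt{\xi(1+J)}\,e^{i\varphi}$, and we replace every other $\zeta_\alpha$ by $\sqrt\xi\,\zeta_\alpha$. From now on ``mode'' refers to these other modes. With $\omega^0=\sqrt{16+2m}$, the Hamiltonian becomes
$$H=E/\xi=\omega^0(1+J)+\sum\Omega^0_\alpha|\zeta_\alpha|^2+\xi P(\varphi,J,\zeta),$$
and the equations are $\dot\varphi=\partial_JH$, $\dot J=-\partial_\varphi H$, $\dot\zeta=i\partial_{\bar\zeta}H$.

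We expand real functions, with symmetric coefficients $F_{p,j,\alpha,\varsigma}$, in the monomials
\begin{equation}\label{monomial}
e^{ip\varphi}J^j\prod_{\nu=1}^d\jp{\alpha_\nu}^{-1/2}\zeta_{\alpha_\nu}^{\varsigma_\nu}\qquad(\varsigma_\nu=\pm,\quad\zeta^+=\zeta,\quad\zeta^-=\bar\zeta).
\end{equation}
The {\em order} of \eqref{monomial} is $2j+d$. We always require that
\begin{equation}\label{parity}
p+d\mbox{ is even and the number of torsional factors is even.}
\end{equation}
This holds for $P$, by the symmetries of $G$, and it is preserved by Poisson brackets. We set $\jp p=1+|p|$ and
$$M=M(\alpha_1,\dots,\alpha_d)=\min_\pm\big|\pm|\alpha_1|\pm\dots\pm|\alpha_d|\big|,\qquad K=\jp p+M,$$
$$\|F\|_{s,r}=\sum_{p,j,d}e^{s|p|}(re^s)^{2j+d}\sup_{\alpha,\varsigma}e^{sM}|F_{p,j,\alpha,\varsigma}|\qquad(\tfrac18\le s\le1,\ 0<r\le\tfrac14).$$
Given frequencies $\omega$ and $\Omega_\alpha$, the {\em divisor} of \eqref{monomial} is $D=p\omega+\sum\varsigma_\nu\Omega_{\alpha_\nu}$. We call {\em basic divisors} the expressions
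$$p\omega+ce,\qquad p\omega\pm\Omega_\alpha,\qquad p\omega\pm\Omega_\alpha\pm\Omega_\beta\qquad(p,e\in\Z;\ \alpha,\beta\mbox{ of the same type}),$$
omitting the case $p=e=0$ and those containing $\Omega_\alpha-\Omega_\alpha$. Our nonresonance condition is
\begin{equation}\label{melnikov}
\mbox{every basic divisor has modulus at least }\gamma\jp p^{-40}.
\end{equation}
By Lemma \ref{calculus} in the Appendix, the first order shifts of the frequencies are $\xi g_0$ and $\xi g_\alpha$, where
\begin{equation}\label{g}
g_0=\frac{9}{4\pi(\omega^0)^2},\qquad g_\alpha=\frac{1}{\pi\omega^0\Omega^0_\alpha}\times\begin{cases}3&\alpha\mbox{ vertical}\\9&\alpha\mbox{ torsional},\ |\alpha|\ne2\\27/2&\alpha\mbox{ torsional},\ |\alpha|=2.\end{cases}
\end{equation}
Unless otherwise stated, constants are independent of the parameters $\xi_0$ and $q$ introduced below.

\begin{proposition}\label{KAM}
Fix $c_0>0$ and $\gamma\in(0,1)$. For small $\xi_0$ there are functions
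$$\omega=\omega^0+\xi g_0+\tilde\omega,\qquad\Omega_\alpha=\Omega_\alpha^0+\xi g_\alpha+\tilde\Omega_\alpha$$
of $(\xi,c)\in\Pi=[\xi_0,2\xi_0]\times[c_0-\xi_0,c_0+\xi_0]$, such that $\tilde\omega$ and $\jp\alpha\tilde\Omega_\alpha$ are bounded by $C\xi_0^2$ and have Lipschitz constant at most $C\xi_0$. At each point of $\Pi$ where \eqref{melnikov} holds we have:

$(i)$ There is a symplectic map $\Phi$, defined for $|J|+|\zeta|_*\le1/C$ and $C\xi_0$-close to the identity in the energy norm, such that
$$H\circ\Phi=\omega^0+O(\xi_0)+\cN+\cR,\qquad\cN=\omega J+\sum\Omega_\alpha|\zeta_\alpha|^2 .$$
Here $O(\xi_0)$ is a constant, $\cR$ only contains terms of order at least $3$, and $\|\cR-\xi P_{\ge3}\|_{1/2,1/4}\le C\xi_0^2$.

$(ii)$ The circle $J=0$, $\zeta=0$ corresponds to a periodic solution $(Y,0)$, and the solutions of \eqref{hill} are bounded in $H^1_0\times L^2$.

$(iii)$ There is $m_*=3m/c+O(\xi_0)$ such that, for torsional $\alpha$,
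\begin{equation}\label{asym}
\Omega_\alpha=c|\alpha|+\frac{m_*}{|\alpha|}+O\Big(\frac{\xi_0}{|\alpha|^2}+\frac1{|\alpha|^3}\Big).
\end{equation}
\end{proposition}

\subsection{The 4-modes system}\label{four}

The polynomial $\Gamma(\sigma)=141\sigma^2-18\sigma^4-189\kappa$ satisfies $\Gamma(\sqrt3)\ge72$, so it has a root larger than $\sqrt3$. We may therefore fix a transcendental number $\rho\in(0,1)$ such that
\begin{equation}\label{rho}
\sigma=\tfrac12(\rho+\rho^{-1})\quad\mbox{satisfies}\quad\sigma^2>3,\qquad|\Gamma(\sigma)|<36\sigma .
\end{equation}

\begin{definition}
A {\bf quartet} consists of two vertical modes with wave numbers $n_1,n_2$ and two torsional modes with wave numbers $n_3,n_4$, such that
$$|n_1/n_2-\rho|\le\xi_0,\qquad n_3-n_4=n_1+n_2 .$$
These four modes are called {\bf active}. We put
$$q=n_1^2+n_2^2,\qquad k=n_3+n_4,\qquad\mu=1/q,\qquad L=(\log q)^2 .$$
\end{definition}

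We write $\bn=(n_1,\dots,n_4)$, $\bO=(\Omega_1,\dots,\Omega_4)$ and $h=(h_1,\dots,h_4)$ for the wave numbers, the frequencies and the variables $\zeta_\alpha$ of the active modes, and we put $\varrho=(1,1,-1,-1)$. Given $E_0>0$, we shall choose $\xi$ so that
\begin{equation}\label{tuning}
\varrho\cdot\bO=\frac{E_0\Delta_0}{\pi}\,\mu^3,\qquad\Delta_0=189\kappa-18\sigma^4-3\sigma^2 .
\end{equation}
The rescaled active variables will then obey, approximately,
\begin{equation}\label{toy}
\frac{dA}{d\tau}=i\,\partial_{\bar A}\cK(A),\qquad A\in\mathbb C^4,
\end{equation}
where, with $(X_1,\dots,X_4)=\big((1+\rho^{-2})|A_1|^2,\,(1+\rho^2)|A_2|^2,\,2|A_3|^2,\,2|A_4|^2\big)$,
\begin{align*}
\cK={}&\tfrac98(X_1^2+X_2^2)+3X_1X_2+9(X_1+X_2)(X_3+X_4)+\kappa\big(\tfrac{81}8(X_3^2+X_4^2)+27X_3X_4\big)\\
&-36\sigma\,{\rm Re}(A_1A_2\bar A_3\bar A_4)-\Delta_0|A_4|^2 .
\end{align*}
The set where $|A_1|^2=|A_2|^2=1-s$ and $|A_3|^2=|A_4|^2=s$ for some $s$ is invariant. On this set, with $\psi=\arg(A_1A_2\bar A_3\bar A_4)$,
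\begin{align*}
\cK&=(18\sigma^4+3\sigma^2)(1-s)^2+(144\sigma^2-36\sigma\cos\psi)s(1-s)+189\kappa s^2-\Delta_0s\\
&=18\sigma^4+3\sigma^2+s(1-s)(\Gamma-36\sigma\cos\psi),
\end{align*}
and \eqref{toy} gives $s'=\partial_\psi\cK$, $\psi'=-\partial_s\cK$. By \eqref{rho} we can take $\psi$ constant, with $36\sigma\cos\psi=\Gamma$ and $\sin\psi>0$. This yields a solution $A^*$ of \eqref{toy} along which
\begin{equation}\label{hetero}
s(\tau)=\frac1{1+e^{-\Lambda_0\tau}},\qquad\Lambda_0=\sqrt{(36\sigma)^2-\Gamma^2}.
\end{equation}

\subsection{Why can the resonance be reached for almost every stiffness?}

Condition \eqref{tuning} requires $|c-q/k|\le Cq^{-2}$. As $\xi$ and $k$ vary, it is met on a set of values of $c$ whose measure is a small multiple of $1/q$, and the sum of these measures diverges. We must also keep the other modes away from resonance with the quartet. The next statement provides all that we need. We fix $R=300$, and $a,b$ will denote vectors in $\Z^4$ whose entries are bounded by $R$ in modulus.

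\begin{proposition}\label{select}
Let $m\in\mathcal M$. For almost every $c_0>0$ there are $\gamma,\delta_0>0$ with the following property. Let $E_0>0$ and let $\xi_0$ be small. Then for almost every $c$ with $|c-c_0|<\xi_0/2$ there are quartets with arbitrarily large $q$, and for each of them some $\xi\in[\xi_0,2\xi_0]$, such that \eqref{melnikov} and \eqref{tuning} hold and, in addition:

$(i)$ Every monomial \eqref{monomial} with $d=3$, $K\le L$ and at least one active factor has $|D|\ge\xi_0^2K^{-40}$.

$(ii)$ If $|p|\le L$, $\jp\alpha\le\min\{\jp\beta,\delta_0q\}$ and $\big||\beta|\pm|\alpha|-b\cdot\bn\big|\le RL$, then
$$|p\omega+a\cdot\bO+\Omega_\alpha+\Omega_\beta|\ge\begin{cases}\mu^{1/4}\jp\alpha^{-1}&\mbox{if }p\ne0\\ \mu^{1/4}\jp\alpha^{-2}&\mbox{if }p=0.\end{cases}$$
\end{proposition}

\section{Proof of Proposition \ref{KAM}}\label{pfKAM}

We denote by $\{\chi,F\}$ the derivative of $F$ along the Hamiltonian flow of $\chi$. Thus $\{\cN,\cdot\}$ multiplies \eqref{monomial} by $iD$.

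\begin{lemma}\label{algebra}
We have
\begin{equation}\label{bracket}
\|\{\chi,F\}\|_{s,r}\le\frac{C}{r^2\delta^3\delta'}\|\chi\|_{s+\delta,r}\|F\|_{s+\delta',r}.
\end{equation}
On the set $|J|\le r^2/4$, $|\zeta|_*\le r/4$, the vector field of $F$ takes values in the energy space. In the energy norm, it is bounded by $C_r\|F\|_{s,r}$ together with its first and second derivatives.
\end{lemma}
\begin{proof}
A contraction over a mode $\beta$, between terms of degrees $d$ and $d'$, carries the factor $dd'\jp\beta^{-1}$. If $\alpha,\alpha'$ are the lists of the remaining modes, then $M(\alpha,\alpha')\le M(\alpha,\beta)+M(\alpha',\beta)$. Moreover $\sum_\beta e^{-\delta M(\alpha,\beta)}\le C2^d/\delta$. By splitting the sum at $|\beta|=2^d$ we get
$$\sum_\beta\jp\beta^{-1}e^{-\delta M(\alpha,\beta)}\le Cd/\delta .$$
The factors $d^2$ and $d'$ cost $C\delta^{-2}$ and $C/\delta'$. The terms involving $\partial_\varphi$ and $\partial_J$ cost $C/(\delta\delta')$. This proves \eqref{bracket}. The second statement follows by summing the series, since the sequence $\beta\mapsto e^{-sM(\alpha,\beta)}$ has $\ell^2$ norm at most $C2^{d/2}$.
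\end{proof}

Apply \eqref{bracket} $n$ times with $\delta'=\delta/n$. The $n$-th term of the Lie series of $F$ under the time one map of $\chi$ is then bounded, in $\|\cdot\|_{s-2\delta,r}$, by
\begin{equation}\label{lie}
\big(Cr^{-2}\delta^{-4}\|\chi\|_{s,r}\big)^n\|F\|_{s,r}.
\end{equation}
These maps are symplectic local diffeomorphisms of the energy space. They conjugate the corresponding flows: this follows from the chain rule for data in the domain of the linear part, and by density in general. We also record a consequence of the Schur test. For any sequences $\zeta^{(1)},\dots,\zeta^{(d)}$,
\begin{equation}\label{schur}
\sum_{\alpha_1,\dots,\alpha_d}e^{-M/8}\prod_{\nu=1}^d\jp{\alpha_\nu}^{-1/2}|\zeta^{(\nu)}_{\alpha_\nu}|\le C_d\,\|\zeta^{(1)}\|\,\|\zeta^{(2)}\|\prod_{\nu\ge3}|\zeta^{(\nu)}|_*\qquad(d\ge2).
\end{equation}

\medskip\noindent{\bf The initial Hamiltonian.} In this section $r=1/4$, and in the norm we replace the modulus of each coefficient by its supremum on $\Pi$ plus $\xi_0$ times its Lipschitz constant. Lemma \ref{algebra} remains valid. We have $P=\xi^{-2}\int G(\sqrt\xi y,\sqrt\xi u)\,dx$. A term of its expansion which contains the second vertical mode $n$ times has $|p|\le n$. It involves the integral of a product of an even number of sines, which vanishes unless $M\le2n$. Since $G$ is entire and $e/4<1$, we get $\|P\|_{1,1/4}\le C$.

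\medskip\noindent{\bf The iteration.} Let $s_n=\frac12+2^{-n-1}$, $\eps_0=C\xi_0$ and $\eps_{n+1}=C_1^{n+1}\eps_n^2$, with $C_1$ large. At step $n$ the Hamiltonian is, up to a constant, $\cN_n+\cT_n+\cR_n$. Here $\cN_n$ has the same form as $\cN$, $\cT_n$ has order at most $2$, $\cR_n$ has order at least $3$, and
$$\|\cT_n\|_{s_n,r}\le\eps_n,\qquad\|\cR_n\|_{s_n,r}\le C\xi_0 .$$
We look for $\chi_n$ of order at most $2$ such that the harmonics $|p|\le p_n:=2^{n+5}|\log\eps_n|$ of
\begin{equation}\label{homological}
\{\chi_n,\cN_n\}+\cT_n+\{\chi_n,\cR_n\}_{\le2}
\end{equation}
reduce to a combination of $1$, $J$ and the $|\zeta_\alpha|^2$. This combination is then added to $\cN_n$. A bracket with $\cR_n$ raises the order, so the parts of $\chi_n$ of order $0,1,2$ are found one after the other. By \eqref{parity}, one only divides by basic divisors $D$ of $\cN_n$.

To define the step on all of $\Pi$, we replace $1/D$ by $\vartheta(\jp p^{40}D/\gamma)/D$, where the smooth function $\vartheta(t)$ vanishes for $|t|\le\frac14$ and equals $1$ for $|t|\ge\frac12$. We discard the terms of \eqref{homological} which are left over because of this cutoff. The local Lipschitz constant of $D$ is at most $C(\jp p+|D|)$: indeed, for torsional modes,
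$$|\partial_c(\Omega^0_\alpha\pm\Omega_\beta^0)|\le C\big(1+\big||\alpha|\pm|\beta|\big|\big)\le C(\jp p+|D|).$$
Hence each division costs a fixed power of $\jp p$, and $\chi_n$ has norm at most $C^{n+1}\eps_n$ with index $(s_n+s_{n+1})/2$.

The harmonics $|p|>p_n$ of \eqref{homological} have norm at most $C^{n+1}\eps_n^2$ with index $s_{n+1}$. By \eqref{lie}, so do all the remaining new terms of the Lie series, except for $\{\chi_n,\cR_n\}_{\ge3}$, which has norm at most $C^{n+1}\xi_0\eps_n$. This closes the induction, and the total change of $\cR_n$ is $O(\xi_0^2)$.

Step $0$ changes $\omega$ by $\xi g_0+O(\xi_0^2)$ and $\Omega_\alpha$ by $\xi g_\alpha+O(\xi_0^2/\jp\alpha)$. Step $n$ changes $\omega$ and $\jp\alpha\Omega_\alpha$ by at most $C^{n+1}\eps_n$. This gives the stated properties of the limit frequencies. If they satisfy \eqref{melnikov}, then the divisors at step $n$ are at least $\frac\gamma2\jp p^{-40}$ for $|p|\le p_n$, because $C^{n+1}\eps_n\jp{p_n}^{41}\le\gamma/2$ for small $\xi_0$. In this case nothing has been discarded. By Lemma \ref{algebra}, the compositions of the time one maps converge in $C^1$ to a map $\Phi$ as in $(i)$.

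\medskip\noindent{\bf The torsional frequencies.} Under the flow of $\chi_n$ the angle $\varphi$ evolves autonomously. By \eqref{parity}, the torsional variables solve a homogeneous linear equation whose coefficients depend only on $\varphi$. Therefore $\Phi$ acts on the torsional variables $(\zeta,\bar\zeta)$ by a matrix
$${\rm Id}+\big(\jp\alpha^{-1/2}B_{\alpha\beta}(\varphi)\jp\beta^{-1/2}\big),\qquad\|B\|_{\ell^2\to\ell^2}\le C\xi_0 .$$
This matrix conjugates \eqref{hill} to $\dot\zeta_\alpha=i\Omega_\alpha\zeta_\alpha$, which proves $(ii)$. It also provides a complex solution of \eqref{hill} of the form
$$e^{i\Omega_\alpha t}\big(\sin(|\alpha|x)+\phi(x,t)\big),\qquad\phi\mbox{ periodic in }t,\qquad\|\phi(t)\|_{H^1_0}\le C\xi_0 .$$
Put $V=18Y^2$, so that $\|V(t)\|_{C^1}\le C\xi_0$, and let $\overline V$ be the mean of $V$ in $x$ and $t$. We test \eqref{hill} with $e^{-i\Omega_\alpha t}\sin(|\alpha|x)$ and average over a period. After one integration by parts in $x$, the integrals of $\phi\sin(|\alpha|x)$, $V\phi\sin(|\alpha|x)$ and $V\cos(2|\alpha|x)$ are $O(\xi_0/|\alpha|)$. Hence $\Omega_\alpha^2=c^2|\alpha|^2+6m+\overline V+O(\xi_0/|\alpha|)$, which gives \eqref{asym}. \hfill$\Box$

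\section{Proof of Theorem \ref{linear}}\label{pflinear}

We begin with a counting argument. Let the frequencies depend on one parameter, with $c$ and $m$ in compact subsets of $(0,\infty)$. Fix $p\neq0$. Suppose that each basic divisor with this $p$ which is somewhere at most $1$ in modulus has difference quotients bounded away from zero, uniformly. Then, for $t\ge1$,
\begin{equation}\label{count}
{\rm meas}\big\{\mbox{some basic divisor with this }p\mbox{ has modulus less than }\jp p^{-2t}\big\}\le C\jp p^{1-t}.
\end{equation}
To see this, first impose $|p\omega+ce|\ge2\jp p^{-t}$ for the $O(\jp p)$ relevant values of $e$. For torsional modes, $\Omega_\alpha-\Omega_\beta=c(|\alpha|-|\beta|)+O(1/\min\{|\alpha|,|\beta|\})$, so this takes care of all the torsional differences with $|\alpha|,|\beta|\ge C\jp p^t$. Among the other basic divisors, only $O(\jp p^{t+1})$ can be at most $1$ in modulus, and \eqref{count} follows.

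\begin{lemma}\label{dioph}
There is a set $\mathcal M\ni1$ of full measure such that, for $m\in\mathcal M$ and almost every $c_0$, there is $\gamma\in(0,1)$ with the following properties at $(\xi,c)=(0,c_0)$. Every basic divisor has modulus at least $2\gamma\jp p^{-14}$, and
\begin{equation}\label{twist}
|pg_0+\varsigma g_\alpha+\varsigma'g_\beta|\ge\gamma|p|\qquad\mbox{for all }p\in\Z,\mbox{ all modes }\alpha,\beta\mbox{ and all }\varsigma,\varsigma'\in\{0,\pm1\}.
\end{equation}
\end{lemma}
\begin{proof}
Since $g_\alpha\to0$, the numbers $\varsigma g_\alpha+\varsigma'g_\beta$ form a compact set. So \eqref{twist} holds for some $\gamma$ as soon as its left hand side does not vanish for $p\ne0$.

We first treat the expressions which do not involve $c$. Let $m=1$, so that $\omega^0=3\sqrt2$. If $n^4+2$ is twice a square, then $n=2n'$ and $8n'^4+1$ is a square, that is, $n'^4$ is a triangular number. By a theorem of Fermat and Euler \cite[Chapter I]{dickson}, the only positive triangular fourth power is $1$; hence $n=2$. Square roots of distinct squarefree integers are linearly independent over $\Q$. Therefore no basic divisor vanishes, nor does the left hand side of \eqref{twist} for $p\neq0$. A basic divisor of modulus at most $1$ has $|\alpha|,|\beta|\le C\jp p$. It is a nonzero algebraic integer of degree at most $8$, with conjugates $O(\jp p^2)$, so its modulus is at least $\jp p^{-14}/C$.

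For general $m$ and large $|p|$, the derivatives of these divisors with respect to $m$ are at least $1$ in modulus. By \eqref{count} with $t=3$ and the Borel-Cantelli Lemma, for almost every $m$ the required bound holds for all large $|p|$. For the other $p$, and for \eqref{twist}, it suffices to exclude exact zeros. These occur for countably many $m$ only, because the functions $(n^4+2m)^{\pm1/2}$ have distinct branch points. This defines $\mathcal M$.

For the expressions which involve $c$ we argue in the same way, with $c$ as parameter. The derivatives $\partial_c\sqrt{c^2n^2+6m}$ are positive and increasing in $n$, with increments bounded below, so \eqref{count} applies. For fixed $p$ the basic divisors accumulate only at the numbers $p\omega^0+ce$ with $e\neq0$. Again it remains to exclude countably many exact zeros.
\end{proof}

\begin{lemma}\label{curve}
Let $c_0,\gamma$ be as in Lemma \ref{dioph}, and let $\xi\mapsto(\xi,c(\xi))$ be a curve in $\Pi$ such that $c(\xi)$ has Lipschitz constant at most $\xi_0$. Then \eqref{melnikov} holds along the curve outside a set of values of $\xi$ of measure $O(\xi_0^{9/8})$.
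\end{lemma}
\begin{proof}
On $\Pi$, a basic divisor differs from its value $D^0$ at $(0,c_0)$ by at most $C\xi_0(\jp p+|D^0|)$. So Lemma \ref{dioph} gives \eqref{melnikov} for $|p|\le\xi_0^{-1/16}$. For larger $|p|$, a basic divisor which is somewhere at most $1$ in modulus has difference quotients $pg_0+O(1+\xi_0|p|)$ along the curve. We apply \eqref{count} with $t=20$ and sum over these $p$.
\end{proof}

Theorem \ref{linear} follows by applying Proposition \ref{KAM} and Lemma \ref{curve}, with $c(\xi)\equiv c_0$, on dyadic intervals $[\xi_0,2\xi_0]$. The amplitude is $a=2\sqrt{\xi/(\pi\omega^0)}$. \hfill$\Box$

\section{Proof of Proposition \ref{select}}\label{pfselect}

We take $c_0$ and $\gamma$ as in Lemma \ref{dioph}, and we also require that
\begin{equation}\label{indep}
\rho\mbox{ and }c_0\mbox{ are algebraically independent over }\Q .
\end{equation}
Let $\mathcal P$ be the set of odd primes $q=n_1^2+n_2^2$ with $|n_1/n_2-\rho|\le\xi_0$. Hecke \cite{hecke} proved that the arguments of the Gaussian primes are equidistributed. Thus $\mathcal P$ has positive density among the primes, and
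\begin{equation}\label{diverge}
\sum_{q\in\mathcal P}\frac1q=\infty .
\end{equation}
Let $q\in\mathcal P$ be large and let $k$ be odd, with $|q/k-c_0|<\xi_0/2$. Since $n_1+n_2$ is odd, $q$ and $k$ determine a quartet.

\medskip\noindent{\bf The tuning curve.} On $\Pi$ we have $\varrho\cdot\bO=q-ck+O(\mu)$. The difference quotients of $\varrho\cdot\bO$ with respect to $c$ are $-k+O(\mu)$. By \eqref{g}, those with respect to $\xi$ are
$$\frac{1}{\pi\omega^0}\Big(\frac3{n_1^2}+\frac3{n_2^2}-\frac9{cn_3}-\frac9{cn_4}\Big)+O(\xi_0\mu)=\frac{12(\sigma^2-3)+O(\xi_0)}{\pi\omega^0}\,\mu .$$
In view of \eqref{rho}, equation \eqref{tuning} defines a function $c(\xi)$ on $[\xi_0,2\xi_0]$ with
\begin{equation}\label{slope}
\Big|c(\xi)-\frac qk\Big|\le C\mu^2,\qquad\frac{\mu^2}C\le\frac{c(\xi)-c(\xi')}{\xi-\xi'}\le C\mu^2 .
\end{equation}
We claim that all the required conditions hold for at least half of the values of $\xi$. Lemma \ref{curve} takes care of \eqref{melnikov}.

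\medskip\noindent{\bf Condition $(i)$.} Here $p$ is odd, by \eqref{parity}. Fix $p$, $M$, the active factor $\nu$ and all the signs. The other two wave numbers are $n$ and $|n+t|$, with $t=\pm n_\nu\pm M$. According to the types of the modes, the divisor equals, up to $O(\jp p)$, one of
$$\pm n^2\pm(n+t)^2\pm n_\nu^2,\qquad\pm cn\pm c|n+t|\pm n_\nu^2\qquad(\nu=1,2),$$
$$\pm n^2\pm c|n+t|\pm cn_\nu\qquad(\nu=3,4).$$
These are piecewise polynomials in $n$. A constant piece can only occur in the second expression, and then its modulus is at least $q/C$. The other pieces have leading coefficient bounded away from zero. Hence only $O(\jp p)$ values of $n$ give $|D|\le1$ somewhere on the curve, and for them all the wave numbers are $O(q)$. By \eqref{slope}, the variation of $c$ then contributes $O(\mu)$ to the difference quotients of $D$ along the curve. By \eqref{twist}, these quotients are at least $\gamma/2$ in modulus. The measure to be removed is at most
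$$C\xi_0^2\sum_{p,M}\jp p\,(\jp p+M)^{-40}=O(\xi_0^2).$$

\medskip\noindent{\bf Condition $(ii)$.} All the wave numbers involved are $O(q)$. If $p\neq0$, the difference quotients are again at least $\gamma/2$ in modulus. If $p=0$, they are at least
$$g_\alpha+g_\beta-\frac{C\xi_0}{\jp\alpha}-C\mu\ge\frac1{C\jp\alpha},$$
provided that $\delta_0$ is small. In both cases one inequality removes a set of measure at most $C\mu^{1/4}/\jp\alpha$. For each $\alpha$ there are $O(L^2)$ inequalities, so the total is $O(\mu^{1/4}L^2\log q)$. This tends to zero, and the claim is proved.

\medskip\noindent{\bf Almost every $c$ is reached infinitely often.} We use a second moment argument, in the manner of Duffin-Schaeffer \cite{DS}. By the claim and \eqref{slope}, the admissible values of $1/c$ form a closed set $\mathcal G_{q,k}$ of measure at least $\xi_0\mu^2/C$, contained in an interval $I_{q,k}$ with center $k/q$ and radius $C/q^2$. Let $U_0=\{1/c;\ |c-c_0|<\xi_0/2\}$. For small $\xi_0$ this interval contains no integer. Fix a subinterval $U\subset U_0$, and let $\mathcal G_q$ be the union of the $\mathcal G_{q,k}$ with $k$ odd and $k/q\in U$. For $q\ge q_0(U)$ we have
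$$\frac{\xi_0|U|}{Cq}\le|\mathcal G_q|\le\frac Cq .$$

Let $q<q'$ be large elements of $\mathcal P$. If $q'\ge q^2$, each $I_{q,k}$ meets at most $Cq'/q^2$ intervals $I_{q',k'}$, so that $|\mathcal G_q\cap\mathcal G_{q'}|\le C|U|/(qq')$. If $q'<q^2$, an intersection requires $0<|kq'-k'q|\le Cq'/q$, and each value of $kq'-k'q$ determines $(k,k')$. Hence $|\mathcal G_q\cap\mathcal G_{q'}|\le C/(qq')$. By Mertens' Theorem, the sum of $1/q'$ over the primes in $(q,q^2)$ is bounded.

Let $\Sigma$ be the sum of $1/q$ over $\mathcal P\cap[q_0,q_1]$. The Cauchy-Schwarz inequality, with sums over the same range, yields
$$\Big|\bigcup_{q\ge q_0}\mathcal G_q\Big|\ge\frac{\big(\sum|\mathcal G_q|\big)^2}{\sum|\mathcal G_q\cap\mathcal G_{q'}|}\ge\frac{\xi_0^2|U|^2\Sigma^2}{C(|U|\Sigma^2+\Sigma)} .$$
Let $q_1\to\infty$, using \eqref{diverge}, and then let $q_0\to\infty$. The points which belong to some $\mathcal G_{q,k}$ for infinitely many $q$ fill a proportion at least $\xi_0^2/C$ of every interval $U\subset U_0$. By the Lebesgue density theorem they have full measure in $U_0$. \hfill$\Box$

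\section{Proof of Theorem \ref{main}}\label{pfmain}

We fix $E_0,\eps,T$, and $c_0$ as in Section \ref{pfselect}. Then we choose $\xi_0$ small, and we take $c$, $\xi$ and a quartet from Proposition \ref{select}. The symbol $o(1)$ refers to the limit $q\to\infty$ with $\xi_0$ fixed.

\subsection{Normal form around the periodic solution}

We call \eqref{monomial} {\em resonant} if $|D|<\xi_0^2K^{-40}$. We remove the nonresonant monomials of orders $3,4,\dots,15$ from $\cN+\cR$ by successive time one maps. Each division by $D$ is absorbed by a small decrease of $s$. The generating functions have order at least $3$, so the series \eqref{lie} converge on a radius $r$ which depends on $\xi_0$ but not on $q$. We obtain a symplectic map $\Psi$ such that
\begin{equation}\label{normal}
H\circ\Phi\circ\Psi={\rm const}+\cN+Z+\cR' .
\end{equation}
Here $Z$ consists of resonant monomials of orders $3$ to $15$ with $K\le L$, and its coefficients are bounded by $C(\xi_0)e^{-K/4}$. The remainder $\cR'$ collects the terms of order at least $16$ and those with $K>L$. In a region $|\zeta|_*+|J|^{1/2}\le C(\xi_0)\mu$, the vector field of $\cR'$ is bounded by $C(\xi_0)\mu^{14}$, and $\Psi-{\rm Id}=o(1)$ in the energy norm. By \eqref{melnikov} and Proposition \ref{select}$(i)$,
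\begin{equation}\label{nocubic}
\mbox{no term of order $3$ in $Z$ contains $J$ or an active factor.}
\end{equation}

\begin{lemma}\label{quartic}
The coefficients in $Z$ of the monomials \eqref{monomial} proportional to $|h_\nu|^2|h_{\nu'}|^2$ or to $h_1h_2\bar h_3\bar h_4$ differ from those in $\xi\int G_4\,dx$ by $O(\xi_0^2)+o(1)$.
\end{lemma}
\begin{proof}
These monomials are resonant, by \eqref{tuning}, and the statement holds for $\cR$ by Proposition \ref{KAM}. The only other contributions are brackets of two terms of order $3$ in $\cR$, one of which is nonresonant and is divided by its divisor. Terms with $K>L$ contribute $o(1)$. This covers the terms $e^{ip\varphi}Jh_\nu^\pm$. It remains to consider two cubic monomials, each with two active factors, contracted over a mode $\beta$.

Because of the factor $\jp\beta^{-1}$, the modes with $|\beta|\ge q^{1/4}$ contribute $o(1)$. If $|\beta|<q^{1/4}$ and $K\le L$, the two active factors of each monomial belong to the same mode $\nu$. The divisor is then $p\omega\pm\Omega_\beta$ or $p\omega\pm\Omega_\beta\pm2\Omega_\nu$. The former is at least $\gamma\jp p^{-40}$ in modulus, and the latter is at least $q/C$. Since the coefficients of $\cR$ of order $3$ are $O(\xi_0e^{-K/2})$, these terms add up to $O(\xi_0^2)$.
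\end{proof}

\subsection{The modes which are driven by the quartet}

\begin{lemma}\label{arith}
Let $|p|\le L$.

$(i)$ If $|p\omega+a\cdot\bO|\le\frac\gamma2\jp p^{-40}$, then $p=0$ and $a\in\Z\varrho$.

$(ii)$ Let $\alpha$ be a mode which is not active, with $\big||\alpha|-b\cdot\bn\big|\le RL$, where $b_3+b_4$ is odd if $\alpha$ is torsional. If $|p\omega+a\cdot\bO-\Omega_\alpha|\le\frac\gamma2\jp p^{-40}$, then
$$p=0,\qquad\jp\alpha\ge q/C,\qquad\mu^2/C\le|a\cdot\bO-\Omega_\alpha|\le C\mu .$$
\end{lemma}
\begin{proof}
Since $ck=q+O(\mu)$, we have
$$a\cdot\bO=\lambda_1n_1^2+\lambda_2n_2^2+\lambda_3c(n_1+n_2)+O(\mu),$$
$$\lambda_1=a_1+\frac{a_3+a_4}2,\qquad\lambda_2=a_2+\frac{a_3+a_4}2,\qquad\lambda_3=\frac{a_3-a_4}2 .$$
The three $\lambda$'s vanish exactly when $a\in\Z\varrho$, and then $a\cdot\bO=O(\mu^3)$. By \eqref{indep}, if $\xi_0$ is small, the nonzero polynomials in $(n_1/n_2,c)$ of degree at most $2$ with bounded coefficients in $\frac12\Z$ stay away from zero. We may therefore compare separately the terms of size $q$ and those of size $\sqrt q$. In case $(i)$ this gives $\lambda_1=\lambda_2=0$, then $\lambda_3=0$, and finally $p=0$.

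Let $\alpha$ be vertical. Then $|\alpha|=O(\sqrt q)$, so $b_3+b_4=0$ and $|\alpha|=t_1n_1+t_2n_2+e$, with bounded integers $t_1,t_2$ and $|e|\le RL$. The terms of size $q$ give $t_1t_2=0$, $\lambda_1=t_1^2$, $\lambda_2=t_2^2$. What is left is
$$2e(t_1n_1+t_2n_2)=\lambda_3c(n_1+n_2)+O(L^2).$$
If $t_1=t_2=0$, then $\lambda_3=0$ and $a\in\Z\varrho$, and the assumption contradicts \eqref{melnikov} for $p\omega-\Omega_\alpha$. Otherwise $e$ is bounded, and so $e=\lambda_3=0$. Thus $|\alpha|=tn_\nu$ with $\nu\in\{1,2\}$ and $t\ge2$, and
$$a\cdot\bO-\Omega_\alpha=t^2\Omega_\nu-\Omega_\alpha+O(\mu^3)=\frac{m(t^2-t^{-2})+O(\xi_0)}{n_\nu^2}.$$
This has size $\mu$, and the assumption forces $p=0$.

Let $\alpha$ be torsional. Then $j=b_3+b_4$ is odd and positive, and $|\alpha|=jk/2+t_1n_1+t_2n_2+e$, with $t_\nu=b_\nu+(b_3-b_4)/2$ and $|e|\le RL$. Hence
$$\Omega_\alpha=jq/2+c(t_1n_1+t_2n_2+e)+O(\mu).$$
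Comparing sizes we find $\lambda_1=\lambda_2=j/2$, and then $t_1=t_2=\lambda_3$. Now \eqref{melnikov} for $p\omega-ce$ gives $p=e=0$. The integers $t=j/2+\lambda_3$ and $t'=j/2-\lambda_3$ satisfy $|\alpha|=tn_3+t'n_4$ and $a-(0,0,t,t')\in\Z\varrho$. By \eqref{asym},
$$a\cdot\bO-\Omega_\alpha=\frac{m_*}{|\alpha|}\Big(j^2-1+tt'\frac{(n_3-n_4)^2}{n_3n_4}\Big)+O(\xi_0\mu^2).$$
If $j\ge3$ this has size $\mu$. If $j=1$, then $tt'\ne0$ because $\alpha$ is not active, and the size is $\mu^2$.
\end{proof}

The harmonics and sidebands found in Lemma \ref{arith}$(ii)$ are forced by the quartet. We now express them as functions of $h$. From here until \eqref{vbound}, constants may depend on $\xi_0$.

The {\em exponent} $a$ of a monomial $\mathfrak h$ in $(h,\bar h)$ is defined by $a_\nu=\deg_{h_\nu}\mathfrak h-\deg_{\bar h_\nu}\mathfrak h$. We say that $\mathfrak h$ is {\em attached} to the mode $\alpha$ if:
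\begin{itemize}
\item $\jp\alpha\ge q/C$ and $|a\cdot\bO-\Omega_\alpha|\le C\mu$;
\item $|\alpha|$ differs by at most $(\deg\mathfrak h-1)L$ from a signed sum of the wave numbers of the factors of $\mathfrak h$;
\item the number of torsional factors of $\mathfrak h$ is odd if and only if $\alpha$ is torsional.
\end{itemize}
For instance, $h_\nu$ is attached to the active mode $\nu$. All the degrees below will be smaller than $R$, so the number of attached pairs $(\mathfrak h,\alpha)$ is bounded.

\begin{lemma}\label{subst}
In a term of $Z$, replace all the factors $\zeta_\beta^\pm$, or all except one factor $\bar\zeta_\alpha$, by $\mathfrak h_\beta^\pm$, where $\mathfrak h_\beta$ is attached to $\beta$ and has degree at most $17$. If this is possible, then $p=0$. If moreover one factor is left and the term does not contain $J$, then the result is $O(\mu^2)\,\mathfrak h\,\bar\zeta_\alpha$ with $\mathfrak h$ attached to $\alpha$, and the term has $d\ge4$.
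\end{lemma}
\begin{proof}
The substitution changes the divisor by $O(\mu)$, so its modulus remains below $\frac\gamma2\jp p^{-40}$. If no factor is left, or if $\alpha$ is active, we apply Lemma \ref{arith}$(i)$. Otherwise we apply Lemma \ref{arith}$(ii)$, whose other assumptions follow from $M\le L$ and \eqref{parity}. We get $p=0$ and the first property of attached monomials; the other two follow again from $M\le L$ and \eqref{parity}. Since $p=0$, the number $d$ is even, and in the absence of $J$ it is at least $4$. Each of the $d$ weights $\jp\beta^{-1/2}$ is $O(\mu^{1/2})$.
\end{proof}

Write $\zeta=h+w$, where $w$ contains the modes which are not active. Let $Z_0=Z|_{J=0}$, and let $\cX^h$ and $\cX^w$ be the two components of $i\partial_{\bar\zeta}Z_0$. We look for a polynomial $w=W(h)$ in $(h,\bar h)$, with terms of degrees $3$ to $17$, which solves
\begin{equation}\label{invariance}
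DW(h)\big[i\bO h+\cX^h(h+W)\big]=i\Omega W+\cX^w(h+W)
\end{equation}
up to degree $17$; the frequencies act here as diagonal matrices. We claim that $W_\alpha$ can be taken to be a combination, with bounded coefficients, of monomials attached to $\alpha$.

We argue by induction on the degree. By Lemma \ref{subst}, $\cX^h(h+W)$ and $\cX^w(h+W)$ are independent of $\varphi$, and they consist of attached monomials of degree at least $3$ with coefficients $O(\mu^2)$. The same is then true of $DW[\cX^h(h+W)]$. At each degree these terms involve only lower degrees of $W$. The operator $W\mapsto DW[i\bO h]-i\Omega W$ multiplies a monomial attached to $\alpha$ by $i(a\cdot\bO-\Omega_\alpha)$, whose modulus is at least $\mu^2/C$ by Lemma \ref{arith}$(ii)$. This proves the claim. For $|h|\le C\mu^{1/2}$ it follows that
\begin{equation}\label{W}
|h|_*\le C\mu,\qquad|W|_*\le C\mu^2,\qquad\|W\|_E+\|DW\|\le C\mu,\qquad|\cX^h(h+W)|\le C\mu^{7/2},
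\end{equation}
and that the error in \eqref{invariance} is $O(\mu^2|h|^{18})=O(\mu^{11})$.

\subsection{Control of all the other modes}

Put $v=w-W(h)$, and consider a solution of \eqref{normal} with $J=0$ and $v=0$ at $t=0$. We work on an interval containing $0$ on which
\begin{equation}\label{boot}
|t|\le C\mu^{-3},\qquad|h|\le C\mu^{1/2},\qquad\|v\|\le\mu^7,\qquad|J|\le\mu^{10},\qquad|v|_*\le\mu^3,
\end{equation}
and we show that the last three bounds improve. The conservation of \eqref{normal} gives $\|v\|_E\le C$, hence $|v|_*\le C\mu^{7/2}$ by \eqref{interp}.

Expand $Z$ after substituting $\zeta=h+W+v$. By Lemma \ref{subst}, every term with $p\neq0$ contains at least two factors $v$. So \eqref{schur} gives $|\dot J|\le C\|v\|^2+C\mu^{14}\le C\mu^{14}$, and therefore
\begin{equation}\label{Jbound}
|J|\le C\mu^{11}.
\end{equation}
By \eqref{nocubic} and \eqref{schur} we have $|\cX^h(h+W+v)-\cX^h(h+W)|\le C\mu^2\|v\|$, and
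\begin{equation}\label{hphi}
\dot\varphi=\omega+O(\mu^2),\qquad\dot h=i\bO h+\cX^h(h+W)+O(\mu^9).
\end{equation}
Let $Q$ be the part of $Z_0(\varphi,h+W+v)$ which is quadratic in $(v,\bar v)$. The higher powers of $v$ contribute $O(|v|_*\|v\|)$ to $\cX^w$. Using \eqref{invariance}, \eqref{W} and \eqref{Jbound} we obtain, in $\ell^2$,
\begin{equation}\label{veq}
\dot v=i\Omega v+i\partial_{\bar v}Q+O(\mu^3\|v\|+\mu^{11}).
\end{equation}
By \eqref{nocubic}, each term of $Q$ contains a factor $W$ or at least two factors $h$. Hence it has the form
\begin{equation}\label{Qterm}
\Theta\,\jp\alpha^{-1/2}\jp\beta^{-1/2}v_\alpha^\pm v_\beta^\pm,\qquad\Theta={\rm const}\cdot e^{ip\varphi}\mathfrak h(h),\qquad|\Theta|\le C\mu^2e^{-K/4},
\end{equation}
where $K$ refers to the original monomial of $Z$. We may assume $\jp\alpha\le\jp\beta$. The modes of that monomial other than $\alpha,\beta$ range over a set of bounded cardinality. Thus the factors $e^{-K/4}$ make all the sums below bounded by the Schur test. If $a$ is the exponent of $\mathfrak h$, then \eqref{W} and \eqref{hphi} give
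\begin{equation}\label{Theta}
|\dot\Theta-i(p\omega+a\cdot\bO)\Theta|\le C(|p|\mu^2+\mu^3)\,\mu^2e^{-K/4}.
\end{equation}

A direct estimate of $Q$ gives the growth rate $\mu^2$, and we need $\mu^3$. The terms in $v_\alpha\bar v_\beta$ do not change $\|v\|$. Denoting by $Q^+$ the sum of the terms in $v_\alpha v_\beta$, we deduce from \eqref{veq} that
$$\frac d{dt}\|v\|^2=4\,{\rm Im}\,Q^++O(\mu^3\|v\|^2+\mu^{11}\|v\|).$$
The terms of $Q^+$ with $\jp\alpha>\delta_0q$ add up to $O(\mu^3\|v\|^2)$. Let $Q'$ be the sum of the other terms, and let $\mathcal B$ be obtained from $Q'$ by dividing each term by $i(p\omega+a\cdot\bO+\Omega_\alpha+\Omega_\beta)$. Proposition \ref{select}$(ii)$ applies to these divisors, because $K\le L$ and $W$ consists of attached monomials. So the coefficient of $v_\alpha v_\beta$ in a term of $\mathcal B$ is at most
\begin{equation}\label{Bterm}
C\mu^{7/4}e^{-K/4}\quad\mbox{if }p\ne0,\qquad C\mu^{7/4}\jp\alpha e^{-K/4}\quad\mbox{if }p=0 .
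\end{equation}
In particular, the quadratic form $\mathcal B$ has norm $O(\mu^{3/4})$ on $\ell^2$.

When we differentiate $\mathcal B$, the linear rotations reproduce $Q'$. There are three other contributions.
\begin{itemize}
\item The error in \eqref{Theta} gives $O(\mu^{15/4}\|v\|^2)$, by \eqref{Bterm}.
\item By \eqref{Qterm}, the sequence $\jp\alpha^{1/2}\partial_{\bar v_\alpha}Q$ has $\ell^2$ norm $O(\mu^2\|v\|)$. Inserting $i\partial_{\bar v}Q$ in either factor of $\mathcal B$ therefore gains at least $\jp\alpha^{-1/2}$. Since $\jp\alpha^{1/2}\le C\mu^{-1/2}$, this gives $O(\mu^{13/4}\|v\|^2)$.
\item The remainder in \eqref{veq} gives $O(\mu^{3/4})(\mu^3\|v\|^2+\mu^{11}\|v\|)$.
\end{itemize}
Thus $\mathcal E=\|v\|^2-4\,{\rm Im}\,\mathcal B$ is comparable to $\|v\|^2$ and satisfies $|\dot{\mathcal E}|\le C\mu^3\mathcal E+C\mu^{19}$. By the Gronwall Lemma,
\begin{equation}\label{vbound}
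\|v\|\le C\mu^8 .
\end{equation}
For large $q$, the last three bounds in \eqref{boot} therefore persist as long as the first two hold.

\subsection{Conclusion}

Let $\bO'=\bO+(0,0,0,\varrho\cdot\bO)$, so that $\varrho\cdot\bO'=0$, and put
$$h_\nu(t)=\sqrt{\frac{E_0\mu}{\xi}}\;e^{i\Omega'_\nu t}A_\nu(\tau),\qquad\tau=\frac{E_0\mu^3}{\pi}\,t .$$
The cubic part of $\cX^h(h+W)$ comes from the terms of $Z_0$ with four active factors. By Lemma \ref{arith}$(i)$, these are the monomials of Lemma \ref{quartic} and their conjugates. The other terms of $\cX^h(h+W)$ have degree at least $5$, so they are $o(\mu^{7/2})$. Moreover,
$$\big(q/\Omega_1^0,\dots,q/\Omega^0_4\big)=(1+\rho^{-2},1+\rho^2,2,2)+O(\xi_0),$$
and the product of the four numbers on the right is $16\sigma^2$. We insert Lemmas \ref{quartic} and \ref{calculus} and condition \eqref{tuning} in \eqref{hphi}. As long as $|A|\le3$ and $|\tau|\le T/\Lambda_0$, we get
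$$\frac{dA}{d\tau}=i\partial_{\bar A}\cK(A)+O(\xi_0)+o(1),$$
where the constant in $O(\xi_0)$ is independent of $\xi_0$ and $q$.

We take $A(0)=\lambda A^*(0)$ with $|\lambda-1|\le\eta$, where $A^*$ is the solution found in Section \ref{four}. Given $\eps'>0$, we choose $\eta=\eta(\eps',T)$ small, then $\xi_0$ small, and then $q$ large. The Gronwall Lemma gives $|A-A^*|\le\eps'$ for $|\tau|\le T/\Lambda_0$. In particular \eqref{boot} holds for $|t|\le T/\Lambda$, where $\Lambda=\Lambda_0E_0\mu^3/\pi$. With $s$ as in \eqref{hetero},
$$\xi\big(\Omega_1|h_1|^2+\Omega_2|h_2|^2\big)=E_0\big(1-s+O(\eps')\big),\qquad\xi\big(\Omega_3|h_3|^2+\Omega_4|h_4|^2\big)=E_0\big(s+O(\eps')\big).$$
At $t=0$ we have $\|w\|_E=o(1)$ by \eqref{W}. The conservation of \eqref{normal} then gives $\xi\|w\|_E^2=O(\eps'E_0)$ on the whole interval.

We return to the original variables. The second vertical mode and the maps $\Phi$, $\Psi$ modify the state $\sqrt\xi\,\zeta$ by $O(\sqrt{\xi_0})$ in the energy norm. Since $|\zeta|_*=o(1)$, the integral in the definition of $E$ is $O(\xi_0)$. Hence, for small $\xi_0$,
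$$E_{\rm tor}=E_0\big(s+O(\eps')\big),\qquad E_{\rm ver}=E_0\big(1-s+O(\eps')\big).$$
The total energy depends continuously on $\lambda$ and equals $\lambda^2E_0+O(\xi_0)+o(1)$. It therefore takes every value $E$ with $|E-E_0|\le\eta E_0$. If $\eps'$ is a small multiple of $\eps$, we obtain \eqref{logistic} for all these $E$.

This conclusion holds for almost every $c$ in a neighborhood of almost every $c_0$. Countably many such neighborhoods cover almost all of $(0,\infty)$, so it holds for almost every $c$. Finally we intersect these sets of full measure over all rational $E_0,\eps,T>0$. Since $\eta$ does not depend on $E_0$, every $E>0$ is covered. The last statement of Theorem \ref{main} follows by taking $T$ large and translating the time. \hfill$\Box$

\section{Appendix}

The coefficients in \eqref{g} and \eqref{toy} come from the following computation, in which the second vertical mode is counted among the others.

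\begin{lemma}\label{calculus}
Let $X_n$ and $X_n'$ denote $|\zeta_\alpha|^2/\Omega^0_\alpha$ for the vertical and for the torsional mode with wave number $n$. The terms of $\int_0^\pi G_4\,dx$ which depend only on these quantities add up to
$$\frac1\pi\Big[\frac98\sum_nX_n^2+3\sum_{n<l}X_nX_l+9\sum_{n,l}X_nX_l'+\frac92\sum_nX_nX_n'+\kappa\Big(\frac{81}8\sum_nX_n'^2+27\sum_{n<l}X_n'X_l'\Big)\Big].$$
For a quartet, the coefficient of $h_1h_2\bar h_3\bar h_4$ in $\int_0^\pi G_4\,dx$ is $-\frac9{2\pi}(\Omega_1^0\Omega_2^0\Omega_3^0\Omega_4^0)^{-1/2}$.
\end{lemma}
\begin{proof}
The second and fourth powers of $(\zeta_\alpha+\bar\zeta_\alpha)/\sqrt{2\Omega^0_\alpha}$, averaged over the argument of $\zeta_\alpha$, are $X$ and $\frac32X^2$, where $X=|\zeta_\alpha|^2/\Omega_\alpha^0$. The first formula follows because $\frac4{\pi^2}\int_0^\pi\sin^2(nx)\sin^2(lx)\,dx$ equals $\frac1\pi$ for $n\ne l$ and $\frac3{2\pi}$ for $n=l$. Since $n_3-n_4=n_1+n_2$, we also have
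$$\frac4{\pi^2}\int_0^\pi\prod_{\nu=1}^4\sin(n_\nu x)\,dx=-\frac1{\pi^2}\int_0^\pi\cos^2\big((n_1+n_2)x\big)\,dx=-\frac1{2\pi}.$$
This integral occurs in $9y^2u^2$ with the factor $36$, and the four denominators $\sqrt{2\Omega^0_\nu}$ give the stated value.
\end{proof}

\end{document}
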